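\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ep}{\varepsilon}
\def\mn{\medskip\noindent}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Tumor progression with random fitness values: \\ a short proof of the limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mutations that drive a tumor differ in the advantage that they give to a cell. Durrett, Foo, Leder, Mayberry, and Michor modeled this with a branching process in which each mutation raises the birth rate by a random amount. For bounded increments, they showed that the number of cells with $k$ mutations grows exponentially with a polynomial correction, and has a stable limit after rescaling. We give a short proof of this theorem for every $k$, under the original hypotheses and with the explicit constant. The solution of the backward equation is compared with a logistic curve. This gives one inequality between Laplace transforms in time, and the theorem follows by applying the inequality and Laplace's method to each generation in turn.
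\end{abstract}

\section{Introduction}

A tumor progresses as its cells acquire heritable changes that let them outgrow their neighbors (Nowell, 1976). A basic question about this process is how many cells carry $k$ such changes at time $t$. In an expanding tumor it is natural to ask this for a multi-type branching process, in which the type of a cell is the number of its mutations.

Much is known when the growth rate of a cell is determined by its type. Durrett and Moseley (2010) found stable laws for successive waves of advantageous mutants, and Antal and Krapivsky (2011) solved the backward equations of the two-type model exactly. For small mutation rates, Nicholson et al.~(2023) treated arbitrary sequences of growth rates, and Brouard and Leman (2026) treated finite graphs of types.

Durrett et al.~(2010) allowed the effect of each mutation to be random. Early mutants then compete with fitter ones that arrive later, a phenomenon also studied by Dereich et al.~(2017) and Mailler et al.~(2021) in other growth models. The model has since been used to describe heterogeneity within tumors (Durrett et al., 2011; Ahmed et al., 2026). Our purpose is to give a simpler proof of its main limit theorem, Theorem 5 of Durrett et al.~(2010), which concerns bounded increments. Their results on the first generation for unbounded increments are not considered here. Numbered references to that paper are to the arXiv version.

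\subsection{Bounded distributions}

Fix $a_0>b_0\ge 0$ and $u_1,u_2,\ldots>0$, and put $\lambda_0=a_0-b_0$. The type-0 population has size $Z_0(t)$. Given $Z_0$, new type-1 cells arrive as a Poisson process of rate $u_1Z_0(t)$, each with birth rate $a_0$ plus a random increment, and they found independent families. For $j\ge1$, a type-$j$ cell with birth rate $a$ produces a copy of itself at rate $a$ and dies at rate $b_0$. At rate $u_{j+1}$ it produces a type-$(j+1)$ cell whose birth rate is $a$ plus a new increment. The increments are independent and have a density $g$ on $[0,b]$ such that
$$
\hbox{$g$ is bounded, $g$ is continuous at $b$, and $g(b)>0$.}
\leqno(\ast)
$$
We write $Z_k(t)$ for the number of type-$k$ cells alive at time $t$.

In the basic model $Z_0(t)=V_0e^{\lambda_0t}$ for a constant $V_0$. We need only assume that $Z_0\ge 0$ has measurable, locally bounded paths and that
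\begin{equation}\label{Z0}
e^{-\lambda_0t}Z_0(t)\to V_0<\infty\quad\hbox{almost surely},
\end{equation}
where $V_0$ may be random. For example, $Z_0$ may be a birth/death process with rates $a_0$ and $b_0$.

To state the result, let $\lambda_j=\lambda_0+jb$ and
$$
k+p_k=\sum_{j=1}^{k}\frac{\lambda_k}{\lambda_{j-1}},\qquad
u_{1,k}=\prod_{j=1}^k u_j^{\lambda_0/\lambda_{j-1}}.
$$
For $0<\lambda<\mu$ let
$$
\gamma(\lambda,\mu)=\frac{\pi}{\mu\sin(\pi\lambda/\mu)}\left(\frac{\mu+b_0}{\mu}\right)^{\lambda/\mu-1},
$$
and define
\begin{equation}\label{ck}
c_k(\lambda_0,b)=\prod_{j=1}^k\left(g(b)\,\frac{\lambda_k}{\lambda_{j-1}}\,\gamma(\lambda_{j-1},\lambda_j)\right)^{\lambda_0/\lambda_{j-1}}.
\end{equation}

\begin{theorem}[Durrett, Foo, Leder, Mayberry, and Michor]\label{main}
Assume $(\ast)$ and \eqref{Z0}. For every $k\ge1$ and $\theta\ge0$, as $t\to\infty$,
$$
E\exp\bigl(-\theta t^{k+p_k}e^{-\lambda_kt}Z_k(t)\bigr)\to
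E\exp\bigl(-c_k(\lambda_0,b)V_0u_{1,k}\theta^{\lambda_0/\lambda_k}\bigr).
$$
Hence $t^{k+p_k}e^{-\lambda_kt}Z_k(t)$ converges in distribution to a random variable $V_k$ whose Laplace transform is the right-hand side.
\end{theorem}

\noindent
For constant $V_0$ this is their Theorem 5, and the case $k=1$ is their Theorem 2.\footnote{The number $\gamma(\lambda_{j-1},\lambda_j)$ is their $c_{h,j}$, and \eqref{ck} solves their recursion $c_k(\lambda_0,b)=c_{k-1}(\lambda_1,b)^{\lambda_0/\lambda_1}g(b)(\lambda_k/\lambda_0)c_{h,1}$. The product displayed after that recursion has a misprint: its factor $\lambda_{k-j+1}/\lambda_0$ should be $\lambda_k/\lambda_{j-1}$.}

Durrett et al.~(2010) explain the power of $t$ as a sum of delays. Only increments within $O(1/t)$ of $b$ matter, and a family growing at rate $\mu$ needs time about $\mu^{-1}\log t$ to produce one. Their proof first treats $k=1$ and extends it to perturbed $Z_0$. It then marks each type-1 family with its martingale limit, restricts the sizes and the times of the mutations by two first-moment lemmas, and passes to the limit in an integral over time, fitness, and mark.

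We will instead average over the age of a family at the outset, by taking Laplace transforms in time. The backward equation for one generation has a solution $h$ and a source term $f$ that comes from the next generation. For cells with growth rate $\mu$, a comparison with the logistic curve shows that
$$
\hat h(\lambda)=\gamma(\lambda,\mu)\,\hat f(\mu)^{\lambda/\mu}+O\bigl(\hat f(\lambda)\bigr),\qquad 0<\lambda<\mu,
$$
whatever $f\ge0$ may be. Averaging over the increment puts a factor of order $1/t$ into $\hat f$. In the main term this factor becomes $t^{-\lambda/\mu}$, which is the effect on a Laplace transform of the delay $\mu^{-1}\log t$. In the error term it remains $1/t$. Thus the computation that produces the delay also disposes of the error.

Section \ref{prelim} records the equations that we use. The estimate above is proved in Section \ref{one} and Theorem \ref{main} in Section \ref{all}. Section \ref{disc} relates the argument to earlier work.

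\section{Preliminaries}\label{prelim}

Fix $k\ge1$ and let $\ep=e^{-n}$, where $n>0$ is a real parameter that will tend to infinity. For $1\le j\le k$ and $\mu>0$, start from one type-$j$ cell with growth rate $\mu$, that is, with birth rate $\mu+b_0$. Let $N(s)$ be the number of type-$k$ cells in its family at time $s$, and put
$$
h_j(s,\mu)=1-E(1-\ep)^{N(s)},\qquad
f_{j-1}(s,\mu)=u_j\int_0^b g(x)\,h_j(s,\mu+x)\,dx.
$$
Also put $f_k=0$. These functions are bounded, and continuous in $s$. If each type-$k$ cell is sampled with probability $\ep$, then $h_j$ is the chance that the family appears in the sample. Thinning the Poisson process of type-1 families therefore gives
\begin{equation}\label{poisson}
E\bigl[(1-\ep)^{Z_k(t)}\bigm|Z_0\bigr]=\exp\left(-\int_0^tZ_0(t-s)f_0(s,\lambda_0)\,ds\right).
\end{equation}

The backward equation for $h=h_j(\cdot,\mu)$, with $f=f_j(\cdot,\mu)$, has one term each for birth, death, and mutation: $h'=(\mu+b_0)h(1-h)-b_0h+(1-h)f$. With $\rho=(\mu+b_0)/\mu\ge1$ it reads
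\begin{equation}\label{back}
h'=\Phi(s,h),\qquad\hbox{where}\quad \Phi(s,y)=\mu y(1-\rho y)+(1-y)f(s).
\end{equation}
The initial value is $\ep$ if $j=k$ and $0$ if $j<k$.

We will use the usual comparison principle: if $y$ and $z$ are $C^1$, $y'\le\Phi(s,y)$, $z'\ge\Phi(s,z)$, and $y(0)\le z(0)$, then $y\le z$. To check it, apply an integrating factor to $(z-y)'\ge[\mu-\mu\rho(y+z)-f](z-y)$. For $y\in[0,1]$, the function $\Phi=\mu y(1-y)-b_0y^2+(1-y)f$ is nondecreasing in $\mu$ and in $f$. So comparison and downward induction on $j$ show that
\begin{equation}\label{mono}
h_j(s,\mu)\hbox{ is nondecreasing in }\mu.
\end{equation}

For $z\ge0$ let $\ell(z)=z/(1+\rho z)$. Then
\begin{equation}\label{ell}
0\le\rho\ell<1,\qquad \ell'=(1-\rho\ell)^2,\qquad z\ell'=\ell(1-\rho\ell).
\end{equation}
In particular, for $K\ge 0$ the logistic curve $\ell(Ke^{\mu s})$ solves \eqref{back} with $f=0$. For $0<\lambda<\mu$, the substitution $w=\rho Ke^{\mu s}$ and Euler's beta integral give
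\begin{equation}\label{beta}
\int_{-\infty}^\infty e^{-\lambda s}\ell(Ke^{\mu s})\,ds
=\frac{(\rho K)^{\lambda/\mu}}{\rho\mu}\int_0^\infty\frac{w^{-\lambda/\mu}}{1+w}\,dw
=\gamma(\lambda,\mu)K^{\lambda/\mu}.
\end{equation}
A hat denotes the Laplace transform in time. For example, $\hat h_j(\lambda,\mu)=\int_0^\infty e^{-\lambda s}h_j(s,\mu)\,ds$.

\section{One generation}\label{one}

The estimate of this section involves neither $g$ nor a passage to the limit.

\begin{lemma}\label{key}
Let $f\ge0$ be bounded and continuous, and let $h:[0,\infty)\to[0,1]$ solve \eqref{back} with $h(0)=0$. Then for $0<\lambda<\mu$,
$$
-\frac{1}{\mu-\lambda}\,\hat f(\lambda)\ \le\ \hat h(\lambda)-\gamma(\lambda,\mu)\hat f(\mu)^{\lambda/\mu}\ \le\ \frac{2\rho}{\lambda}\,\hat f(\lambda).
$$
\end{lemma}

\begin{proof}
Put
$$
L(s)=\int_0^se^{\mu(s-r)}f(r)\,dr,\qquad F(s)=\int_0^sf(r)\,dr,
$$
and let $m=\ell(L)$ and $M=e^{2\rho F}m$. Using $L'=\mu L+f$, \eqref{ell}, $\rho\ge1$, and $M\ge m\ge 0$, we find
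\begin{align*}
m'&=\mu m(1-\rho m)+(1-\rho m)^2f\ \le\ \Phi(s,m),\\
M'&=\mu M(1-\rho m)+e^{2\rho F}(1+\rho^2m^2)f\ \ge\ \Phi(s,M).
\end{align*}
Both functions vanish at $0$, so $m\le h\le M$. Hence $0\le h-m\le(1-e^{-2\rho F})h\le2\rho F$. Since $\hat F(\lambda)=\hat f(\lambda)/\lambda$, this gives
\begin{equation}\label{first}
0\le\hat h(\lambda)-\hat m(\lambda)\le\frac{2\rho}{\lambda}\,\hat f(\lambda).
\end{equation}

Now extend $f$, $L$, and $m$ by zero to negative times, and let $K=\hat f(\mu)$. As $0\le\ell'\le1$, for all real $s$ we have
$$
0\le\ell(Ke^{\mu s})-m(s)\le Ke^{\mu s}-L(s)=\int_0^\infty e^{-\mu r}f(s+r)\,dr.
$$
Multiply by $e^{-\lambda s}$ and integrate over the real line. By \eqref{beta} and Fubini's theorem,
\begin{equation}\label{second}
0\le\gamma(\lambda,\mu)K^{\lambda/\mu}-\hat m(\lambda)\le\frac{1}{\mu-\lambda}\,\hat f(\lambda).
\end{equation}
Subtracting \eqref{second} from \eqref{first} proves the lemma.
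\end{proof}

\section{Bounded distributions, ${\bf Z}_{\bf k}$}\label{all}

We first name the delays. For $1\le j\le k$ and $0<\lambda\le\mu$ let
$$
A_j(\lambda,\mu)=u_j\,g(b)\,\gamma(\lambda,\mu+b)\,\frac{(\mu+(k-j+1)b)^2}{\lambda},
$$
and define
\begin{equation}\label{Tdef}
T_k(\mu)=\frac n\mu,\qquad T_{j-1}(\mu)=T_j(\mu+b)+\frac1\mu\log\frac{n}{A_j(\mu,\mu)}.
\end{equation}
One can think of $T_j(\mu)$ as the time that a successful type-$j$ family needs to produce $1/\ep$ cells of type $k$. By induction,
\begin{equation}\label{Tform}
T_j(\mu)=\frac{n}{\mu+(k-j)b}+P_j(\mu)\log n+Q_j(\mu),
\end{equation}
where $P_j$ and $Q_j$ are smooth on $(0,\infty)$ and do not depend on $n$.

\begin{lemma}\label{ind}
As $n\to\infty$, uniformly on compact subsets of $\{0<\lambda<\mu\}$,
\begin{itemize}
\item[(a)] $\hat h_j(\lambda,\mu)\sim\gamma(\lambda,\mu)e^{-\lambda T_j(\mu)}$ for $1\le j\le k$;
\item[(b)] $\hat f_j(\mu,\mu)\sim e^{-\mu T_j(\mu)}$ and $\hat f_j(\lambda,\mu)=o\bigl(e^{-\lambda T_j(\mu)}\bigr)$ for $0\le j<k$.
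\end{itemize}
\end{lemma}

\begin{proof}
For large $n$ we have $h_k(s,\mu)=\ell(Ke^{\mu s})$ with $K=\ep/(1-\rho\ep)\sim e^{-n}$. Negative times contribute at most $K/(\mu-\lambda)=o(K^{\lambda/\mu})$ to \eqref{beta}, so (a) holds for $j=k$. For $1\le j<k$, Lemma \ref{key} shows that (b) implies (a). It remains to show that (a) for $j$ implies (b) for $j-1$. This is Laplace's method.

Let $(\lambda,\mu)$ range over a compact subset of $\{0<\lambda\le\mu\}$, where equality is now allowed. All estimates below are uniform on this set. Substituting $x=b-y/n$ in the definition of $f_{j-1}$ gives
\begin{equation}\label{sub}
\hat f_{j-1}(\lambda,\mu)=\frac{u_j}{n}\,e^{-\lambda T_j(\mu+b)}\int_0^{bn}g(b-y/n)R(y)\,dy,
\end{equation}
where $R(y)=e^{\lambda T_j(\mu+b)}\,\hat h_j(\lambda,\mu+b-y/n)$. For $0\le y\le bn/2$, the points $(\lambda,\mu+b-y/n)$ stay in a compact set to which (a) applies. Uniformly for these $y$, therefore,
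$$
R(y)\sim\gamma(\lambda,\mu+b-y/n)\,e^{-\lambda\Delta(y)},
$$
where, by \eqref{Tform} and with $\Lambda=\mu+(k-j+1)b$,
$$
\Delta(y)=T_j(\mu+b-y/n)-T_j(\mu+b)=\frac{y}{\Lambda(\Lambda-y/n)}+O\left(\frac{y\log n}{n}\right).
$$
It follows that $R(y)\to\gamma(\lambda,\mu+b)e^{-\lambda y/\Lambda^2}$ uniformly for bounded $y$. Also $\Delta(y)\ge y/(2\Lambda^2)$ once $n$ is large, so by \eqref{mono} there is a constant $C$ with
$$
R(y)\le R(y/2)\le Ce^{-\lambda y/(4\Lambda^2)}\qquad\hbox{for all }0\le y\le bn.
$$
By $(\ast)$ and dominated convergence, the integral in \eqref{sub} tends uniformly to $g(b)\gamma(\lambda,\mu+b)\Lambda^2/\lambda$. Using \eqref{Tdef}, we conclude that
$$
\hat f_{j-1}(\lambda,\mu)\sim\frac{A_j(\lambda,\mu)}{n}\,e^{-\lambda T_j(\mu+b)}
=\frac{A_j(\lambda,\mu)}{A_j(\mu,\mu)^{\lambda/\mu}}\;n^{\lambda/\mu-1}\,e^{-\lambda T_{j-1}(\mu)}.
$$
The cases $\lambda=\mu$ and $\lambda<\mu$ are the two assertions of (b) for $j-1$.
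\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\theta>0$. Choose $\ep$ so that $1-\ep=\exp(-\theta t^{k+p_k}e^{-\lambda_kt})$. Then
$$
n=\lambda_kt-(k+p_k)\log t-\log\theta+o(1),\qquad \log n=\log(\lambda_kt)+o(1).
$$
By \eqref{Tdef},
$$
T_0(\lambda_0)=\frac{n}{\lambda_k}+\sum_{j=1}^k\frac1{\lambda_{j-1}}\log\frac{n}{A_j(\lambda_{j-1},\lambda_{j-1})}.
$$
The multiples of $\log t$ cancel, by the definition of $k+p_k$. So $t-T_0(\lambda_0)$ has a finite limit, and
$$
e^{\lambda_0(t-T_0(\lambda_0))}\to\theta^{\lambda_0/\lambda_k}\prod_{j=1}^k\left(\frac{A_j(\lambda_{j-1},\lambda_{j-1})}{\lambda_k}\right)^{\lambda_0/\lambda_{j-1}}
=c_k(\lambda_0,b)u_{1,k}\theta^{\lambda_0/\lambda_k}.
$$
Call this limit $\psi$. Part (b) of Lemma \ref{ind} with $j=0$ now gives
\begin{equation}\label{two}
e^{\lambda_0t}\hat f_0(\lambda_0,\lambda_0)\to\psi,\qquad
e^{\lambda_0t/2}\hat f_0(\lambda_0/2,\lambda_0)\to0.
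\end{equation}

Fix a path of $Z_0$ that satisfies \eqref{Z0}, and set $Z_0(r)=0$ for $r<0$. For each $\delta>0$ there is a finite $C$ such that $|Z_0(r)-V_0e^{\lambda_0r}|\le\delta e^{\lambda_0r}+Ce^{\lambda_0r/2}$ for all real $r$. Taking $r=t-s$ and integrating against $f_0(s,\lambda_0)$ over $s\ge0$, we get
\begin{multline*}
\left|\int_0^tZ_0(t-s)f_0(s,\lambda_0)\,ds-V_0e^{\lambda_0t}\hat f_0(\lambda_0,\lambda_0)\right|\\
\le\delta e^{\lambda_0t}\hat f_0(\lambda_0,\lambda_0)+Ce^{\lambda_0t/2}\hat f_0(\lambda_0/2,\lambda_0).
\end{multline*}
Since $\delta$ is arbitrary, \eqref{two} shows that the integral in \eqref{poisson} tends to $V_0\psi$. By bounded convergence, $E(1-\ep)^{Z_k(t)}\to Ee^{-V_0\psi}$, which is the first assertion. This limit tends to $1$ as $\theta\downarrow0$, so the second follows from the continuity theorem for Laplace transforms (Feller, 1971, Section XIII.1).
\end{proof}

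\section{Discussion}\label{disc}

The proof uses two facts about the branching process, the Poisson formula \eqref{poisson} and the backward equation \eqref{back}. It needs no martingale limits, no estimates of $EZ_k(t)$, and no localization of the mutation times. The reason is that Lemma \ref{key} holds for every source term, with explicit constants. These constants also supply the uniformity in the growth rate that is needed because the relevant increments $b-y/n$ change with $t$. Hypothesis $(\ast)$ enters only through the integral in \eqref{sub}.

Several of the ingredients are old. The logistic solution for a single type goes back to Kendall (1948), and a Riccati equation of the form \eqref{back} is the one solved for two types by Antal and Krapivsky (2011). Taking a Laplace transform in time amounts to observing a clone at an exponentially distributed age, as in the classical description of the Luria--Delbr\"uck distribution (see Hamon and Ycart, 2012; Nicholson and Antal, 2016). The delays in \eqref{Tdef} are a precise form of the heuristic of Durrett et al.~(2010). For deterministic increments, similar recursions for waiting times appear in Durrett and Moseley (2010) and Nicholson et al.~(2023). For $k=1$, the factor $1/n$ in \eqref{sub} corresponds to the logarithmic correction to the clone size distribution in Ahmed et al.~(2026). What we add is the inequality of Lemma \ref{key} and the induction that it makes possible.

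\section*{References}

\frenchspacing

\mn
Ahmed, A., Foo, J., Gunnarsson, E.B., and Leder, K. (2026) The site frequency spectrum in an exponentially growing population with selection. arXiv:2607.16479.

\mn
Antal, T., and Krapivsky, P.L. (2011) Exact solution of a two-type branching process: models of tumor progression. {\it J. Stat. Mech.}, P08018.

\mn
Brouard, V., and Leman, H. (2026) Limiting sizes of supercritical branching populations in the power law mutation regime on a general finite trait space. arXiv:2612.33669.

\mn
Dereich, S., Mailler, C., and M\"orters, P. (2017) Nonextensive condensation in reinforced branching processes. {\it Ann. Appl. Probab.} 27, 2539--2568.

\mn
Durrett, R., Foo, J., Leder, K., Mayberry, J., and Michor, F. (2010) Evolutionary dynamics of tumor progression with random fitness values. {\it Theor. Pop. Biol.} 78, 54--66. arXiv:1003.1927.

\mn
Durrett, R., Foo, J., Leder, K., Mayberry, J., and Michor, F. (2011) Intratumor heterogeneity in evolutionary models of tumor progression. {\it Genetics} 188, 461--477.

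\mn
Durrett, R., and Moseley, S. (2010) Evolution of resistance and progression to disease during clonal expansion of cancer. {\it Theor. Pop. Biol.} 77, 42--48.

\mn
Feller, W. (1971) {\it An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd edition. Wiley, New York.

\mn
Hamon, A., and Ycart, B. (2012) Statistics for the Luria--Delbr\"uck distribution. {\it Electron. J. Stat.} 6, 1251--1272.

\mn
Kendall, D.G. (1948) On the generalized ``birth-and-death'' process. {\it Ann. Math. Statist.} 19, 1--15.

\mn
Mailler, C., M\"orters, P., and Senkevich, A. (2021) Competing growth processes with random growth rates and random birth times. {\it Stochastic Process. Appl.} 135, 183--226.

\mn
Nicholson, M.D., and Antal, T. (2016) Universal asymptotic clone size distribution for general population growth. {\it Bull. Math. Biol.} 78, 2243--2276.

\mn
Nicholson, M.D., Cheek, D., and Antal, T. (2023) Sequential mutations in exponentially growing populations. {\it PLoS Comput. Biol.} 19, e1011289.

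\mn
Nowell, P.C. (1976) The clonal evolution of tumor cell populations. {\it Science} 194, 23--28.

\end{document}
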